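\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newcommand{\pf}[1]{\smallskip\noindent{\it Proof of} \ref{#1}.}
\newcommand{\epf}[1]{\hfill\fbox{\ref{#1}}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}

\title{Ideal triangulations of three-manifolds that see the whole A-polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\sc Abstract}:
We prove that finitely many Zariski dense decorated representations in $\PGL(n,\C)$ of the fundamental group of a three-manifold with boundary are always in general position on a single ideal triangulation. It follows that the exterior of every knot in $S^3$ has an ideal triangulation whose gluing equations yield all the factors of the A-polynomial. We also construct such a triangulation in randomized polynomial time. This settles a conjecture of Kalelkar, Schleimer and Segerman. For a general one-cusped manifold the conjecture holds except for the factors due only to dihedral representations, and we show by an example that this exception is necessary.}

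\section*{Introduction}

An ideal triangulation of a 3-manifold $M$ {\em sees} a representation of $\pi_1(M)$ in $\PGL(2,\C)$ if the representation is the holonomy of a solution of Thurston's gluing equations~\cite{Thurston}. If $\partial M$ is a torus, the peripheral holonomies of the solutions trace some plane curves, which the triangulation is said to {\em yield}. This is a standard way of computing the A-polynomial of~\cite{CCGLS}, see~\cite{Champanerkar}.

The method has a known defect. An edge of the triangulation can degenerate on a whole component of the variety of representations, and then a factor of the A-polynomial can be lost. Segerman~\cite{Segerman} and Goerner and Zickert~\cite{GZ} recover the missing representations by allowing degenerate tetrahedra and changing the equations. One can also add vertices in the interior of $M$, as in~\cite{GTZ}, but the triangulation is then no longer ideal.

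Kalelkar, Schleimer and Segerman~\cite{KSS} proved that any {\em one} representation, under a mild hypothesis, is seen by some ideal triangulation. In the introduction of~\cite{KSS} they conjecture that every one-cusped hyperbolic 3-manifold has an ideal triangulation yielding {\em all} the factors of the A-polynomial, and they remark that extra hypotheses might be needed. Their theorem concerns one labelling of the cusps of the universal cover. Applied to the product of several labellings, it only makes each edge non-degenerate for at least one of them.

In the present work we settle the conjecture. It is true whenever $H_1(M;\Z/2)\cong\Z/2$, and in particular for all knots in $S^3$. In general there is one triangulation yielding every curve that any triangulation yields, and it can miss only factors coming from dihedral representations (Subsection~\ref{A:subsec}). It is known that such representations can escape the gluing equations~\cite{Segerman}. In Subsection~\ref{example:subsec} we exhibit a punctured torus bundle with a factor that no triangulation yields, so the conjecture is false without the exception.

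The positive results follow from a general existence theorem, proved in Section~\ref{existence:sec}. It applies to $\PGL(n,\C)$ for every $n$, and it contains the existence theorem of~\cite{KSS} as a special case. In Section~\ref{size:sec} we show that, for $n=2$, a triangulation of polynomial size can be found without knowing anything about the representations. In Subsection~\ref{varieties:subsec} we bound the number of triangulations needed to see all the Zariski dense representations.

Our strategy is the one used by Amendola~\cite{Amendola} in his calculus for marked ideal triangulations. One desingularizes at the price of removing balls from $M$, works in the larger class of triangulations thus obtained, and finally gets rid of each ball by connecting it to the outside with an {\em arch}, a device due to Matveev~\cite{Matveev}. The same strategy underlies~\cite{KSS}. With several representations the difficulty is that a long arch runs along many cusps, and each of them may collide with its endpoint in some representation. We therefore choose the endpoints of all the arches in advance, from a fixed set of cusps in general position, and we build all the arches inside one ball, where they meet only these cusps. A ball containing all the vertices was used for another purpose by Walkup~\cite{Walkup}, and the moves by which we fill the ball are the usual ones for layered triangulations~\cite{JR}.

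\section{Definitions}

Throughout, $M$ is a compact connected 3-manifold with non-empty boundary and $\Gamma=\pi_1(M)$. We denote by $\widetilde M$ the universal cover and by $\Delta$ the set of components of $\partial\widetilde M$. The group $\Gamma$ acts on $\Delta$, and we fix an element $c_0\in\Delta$.

\subsection{Triangulations and constraints}

\paragraph{Ideal and material vertices}
Let $\widehat M$ be the space obtained by attaching a cone to each component of $\partial M$. We consider triangulations of $\widehat M$ in which self-adjacencies and multiple adjacencies are allowed, and in which the cone points are vertices. These vertices are called {\em ideal}, and the others are called {\em material}. Truncating all the vertices, we get a decomposition into truncated tetrahedra of $M$ minus one ball for each material vertex. A triangulation is {\em ideal} if it has no material vertex. Simplices lift to $\widetilde M$, and the ideal vertices of a lifted simplex are elements of $\Delta$.

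\paragraph{Constraints}
A {\em constraint} is a $\Gamma$-invariant family of subsets of $\Delta$ with at most four elements, which is closed under taking subsets and contains all the singletons. Its members are called {\em good} sets. An ideal triangulation is {\em good} if the vertices of each lifted tetrahedron are distinct and form a good set.

The constraint is {\em flexible} if there are an infinite set $C\subset\Delta$ and an integer $k$ with the following property: for each good set $A$ with $|A|\leqslant3$, all but at most $k$ elements $c\in C$ are such that $c\notin A$ and $A\cup\{c\}$ is good.

\subsection{Representations}

\paragraph{Decorations}
Let $n\geqslant2$. A {\em decorated representation} is a pair $(\rho,F)$, where $\rho:\Gamma\to\PGL(n,\C)$ is a homomorphism and $F$ is a $\rho$-equivariant map from $\Delta$ to the variety of complete flags in $\C^n$. These pairs form an algebraic set $X_n$. We say that $(\rho,F)$ has {\em dense orbit} if $F(\Gamma c_0)$ is Zariski dense in the variety of flags. This is the case if $\rho$ is {\em Zariski dense}, that is, if its image is Zariski dense in $\PGL(n,\C)$. For $n=2$ a flag is a point of $\C P^1$, and a dense orbit is just an infinite orbit.

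Write $f^j$ for the $j$-dimensional subspace of a flag $f$. Flags $f_1,\ldots,f_s$ are in {\em general position} if the sum $f_1^{j_1}+\dots+f_s^{j_s}$ is direct whenever $j_1+\dots+j_s\leqslant n$. An ideal triangulation $\calT$ {\em sees} $(\rho,F)$ if the four flags at the vertices of each lifted tetrahedron are in general position. The points of $X_n$ seen by $\calT$ form a Zariski open set $U_\calT$, invariant under conjugation.

Suppose that $M$ is oriented and $n=2$. By taking cross-ratios, the points of $U_\calT$ correspond, up to conjugation, to the solutions of Thurston's gluing equations on $\calT$, see~\cite{KSS}. For general $n$ they give solutions of the gluing equations of~\cite{GGZ}.

\paragraph{The A-polynomial}
Let $M$ be orientable, let $\partial M$ be a torus, and let $\mu,\lambda$ be a basis of the stabilizer of $c_0$. Define $h:X_2\to(\C^*)^2$ by $h(\rho,F)=(m,\ell)$, where $m$ and $\ell$ are the derivatives of $\rho(\mu)$ and $\rho(\lambda)$ at their common fixed point $F(c_0)$. On $U_\calT$ these are the usual peripheral holonomies of the solution.

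A {\em factor of the A-polynomial} is an irreducible curve in the Zariski closure of the image under $h$ of the irreducible representations. (As usual, we discard the abelian factor. Each remaining factor of the $\SL(2,\C)$ polynomial of~\cite{CCGLS} gives such a curve by squaring the eigenvalues.) The triangulation $\calT$ {\em yields} a curve if the curve lies in the Zariski closure of $h(U_\calT)$.

\section{Existence of good triangulations}\label{existence:sec}

Our main tool is the following theorem.

\begin{teo}\label{main:teo}
For every flexible constraint, $M$ has a good ideal triangulation.
\end{teo}

Its main consequence concerns representations.

\begin{cor}\label{flags:cor}
Given finitely many decorated representations with dense orbit, possibly of different dimensions, there is an ideal triangulation of $M$ which sees all of them.
\end{cor}

It also applies to arbitrary labellings. For $r=1$ the next statement is the existence theorem of~\cite{KSS}.

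\begin{cor}\label{labels:cor}
Let $L_1,\ldots,L_r$ be equivariant maps from $\Delta$ to $\Gamma$-sets, with every $L_i(\Gamma c_0)$ infinite. Then there is an ideal triangulation of $M$ in which each $L_i$ takes different values at the two ends of each lifted edge.
\end{cor}

The proof of Theorem~\ref{main:teo} has three steps:
\begin{itemize}
\item a desingularization, giving a triangulation of bounded valence with a ball which contains all the material vertices and reaches prescribed cusps $c_1,\ldots,c_K$;
\item a colouring, which decides to which $c_j$ each material vertex will be joined;
\item the elimination of the material vertices, which takes place inside the ball.
\end{itemize}
We describe the first step and the last one, and then we choose the colouring.

\subsection{Desingularization}

It is essential that the constant $D$ below does not depend on $K$ or on the $c_j$'s.

\begin{prop}\label{desing:prop}
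There is a constant $D$, depending only on $M$, such that for any $c_1,\ldots,c_K\in\Delta$ there is a triangulation $\calK$ of $\widehat M$ with the following properties.
\begin{enumerate}
\item Each tetrahedron has four distinct vertices, at most one of which is ideal. Each material vertex lies in at most $D$ tetrahedra.
\item There is a subcomplex $H$, which is a $3$-ball containing no ideal vertex, such that all the material vertices lie on $\partial H$.
\item There are triangles $t_1,\ldots,t_K$, called \emph{flaps}, each having an ideal vertex and meeting $H$ exactly in the opposite side. These $K$ sides are distinct.
\item There is a lift $\widetilde H$ of $H$ such that the lift of $t_j$ attached to $\widetilde H$ has ideal vertex $c_j$, for every $j$.
\end{enumerate}
\end{prop}

\pf{desing:prop}
Fix a simplicial triangulation $\calL_0$ of $M$. Its edgewise subdivisions~\cite{EG} are arbitrarily fine, and in them each vertex lies in a bounded number of tetrahedra of each tetrahedron of $\calL_0$. Let $\calL$ be one of these subdivisions, with its boundary coned off, so that $\calL$ is a simplicial triangulation of $\widehat M$. The valences of its material vertices, hence also those of all its edges, are bounded in terms of $\calL_0$.

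\paragraph{A tree}
Choose a base point in the interior of $M$ and a lift of it. Choose $K$ arcs from the base point to $\partial M$ whose lifts end on $c_1,\ldots,c_K$. By general position their union is an embedded tree, so it has a neighbourhood which lifts homeomorphically to $\widetilde M$.

Take a smaller connected open neighbourhood. Consider the tetrahedra of $\calL$ in $M$ which meet it, together with the cones on the boundary triangles which meet it. If $\calL$ is fine enough, these tetrahedra span a connected subgraph of the dual graph, and this subgraph lifts along with the larger neighbourhood. Moreover, near the end of the $j$-th arc it contains an edge $e_j$ joining two cones, and the $e_j$'s are disjoint. Choose a maximal tree of the subgraph containing the $e_j$'s, and extend it to a maximal tree $Y$ of the whole dual graph. Then $Y$ has a lift in which $e_j$ joins two tetrahedra with vertex $c_j$.

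\paragraph{Shrinking the tetrahedra}
Shrink each tetrahedron of $\calL$ towards its barycentre. The space left free is divided into the following cells:
\begin{itemize}
\item a triangular prism for each triangle of $\calL$;
\item a prism over a polygon for each edge of $\calL$;
\item a cell for each vertex of $\calL$, bounded by the cellularization dual to the link of the vertex.
\end{itemize}
The cell of a material vertex is combinatorially a convex polyhedron, by Steinitz's theorem, and we do not keep the vertex. The cell of an ideal vertex is the cone on its boundary. So the vertices of the new decomposition are the ideal ones and those of the shrunken tetrahedra.

Order these vertices, with the ideal ones first. Triangulate each polygon by the diagonals from its first vertex, and then triangulate each 3-cell by coning from its first vertex. This gives $\calK$. A material vertex lies in eight 3-cells. All the polygons and all the polyhedra have bounded size, so point~1 holds.

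Let $H$ be the union of the shrunken tetrahedra and of the triangular prisms corresponding to the edges of $Y$. These cells are glued along faces in the pattern of a tree, so $H$ is a ball. Every material vertex lies in $H$ and in a cell outside $H$, which gives point~2. The prism corresponding to $e_j$ has an edge on the boundary of the cell of an ideal vertex, and we let $t_j$ be the cone on this edge. Points~3 and~4 follow from the choice of $Y$.
\epf{desing:prop}

\subsection{Elimination of the material vertices}

Let $\calK$ be as above, with $K\geqslant4$. Each material vertex $v$ has exactly one lift $\tilde v$ in $\widetilde H$. A {\em colouring} assigns to each material vertex $v$ a number $\chi(v)\in\{1,\ldots,K\}$. It determines a {\em label} in $\Delta$ for each lifted vertex: the label of $g\tilde v$ is $gc_{\chi(v)}$, and an ideal vertex is its own label. The colouring is {\em proper} if the ends of each edge of $\partial H$ have different colours, and no material vertex of $t_j$ has colour $j$.

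\begin{prop}\label{elim:prop}
Given a proper colouring, there is an ideal triangulation $\calT$ of $M$ such that the four vertices of each lifted tetrahedron of $\calT$ are
\begin{itemize}
\item either the labels of the vertices of a lifted tetrahedron of $\calK$,
\item or $gc_{j_1},\ldots,gc_{j_4}$, for some $g\in\Gamma$ and some distinct $j_1,\ldots,j_4$.
\end{itemize}
It can be constructed in time polynomial in the size of $\calK$.
\end{prop}

\pf{elim:prop}
Truncate all the vertices, obtaining a manifold $M'$ which is $M$ minus some balls. We regard labels as attached to the boundary components of the preimage of $M'$ in $\widetilde M$.

Discard the tetrahedra of $H$ and cut open along the flaps. This leaves a {\em cavity} $B$, which is a ball embedded in $M'$. Its boundary is a truncation of a triangulated sphere $S$: the truncated triangles are faces of the remaining tetrahedra, and the discs corresponding to the vertices lie in $\partial M'$. The sphere $S$ is obtained from $\partial H$ by opening the base of each flap and inserting the two sides of the flap. Give colour $j$ to the ideal vertex of $S$ coming from $t_j$. The following conditions hold, and we will preserve them while modifying $M'$, $B$ and $S$.
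\begin{enumerate}
\item[(a)] The two ends of each edge of $S$ have different colours.
\item[(b)] Each material vertex occurs exactly once in $S$, and $S$ has exactly one ideal vertex of each colour.
\item[(c)] In a fixed lift of $B$, each vertex of colour $j$ has label $c_j$.
\end{enumerate}
The sphere $S$ may have multiple edges, but by (a) it has no loops. So an edge $pq$ lies in two distinct triangles $xpq$ and $ypq$, and these form an embedded quadrilateral if $x\neq y$. In this case we have one of the next two moves.

\paragraph{Layering}
Suppose that $x$ and $y$ have different colours. Place in $B$ a new truncated tetrahedron resting on the two triangles. On $S$ the edge $pq$ is replaced by an edge $xy$. Conditions (a)--(c) are preserved, and by (c) the labels of the new tetrahedron are of the second type in the statement.

\paragraph{Folding}
Suppose that $x\neq y$ have the same colour. By (b) one of them, say $x$, is material. Place a tetrahedron as above, and drill a thin tunnel in $M'$ along its edge $xy$. The tunnel plays the role of an arch: it connects the sphere around $x$ to a different component of $\partial M'$. So the new manifold is again, up to isotopy, $M$ minus some balls, and there is one ball fewer.

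What is left of the new tetrahedron is an embedded product of a hexagon and an interval, pinched along the side $pq$, whose ends are the faces $xpq$ and $ypq$. Collapsing the intervals does not change the manifold, and it glues these two faces to each other. The cavity is still a ball. The new sphere $S$ is obtained by deleting the quadrilateral and identifying $xp$ with $yp$ and $xq$ with $yq$. By (c) each lift of the tunnel joins two components with the same label. Hence the labels are still well defined, those of the tetrahedra do not change, and (a)--(c) are preserved.

\paragraph{Merging each colour}
Suppose that a vertex $x$ of $S$ is not the only one of its colour. Take a shortest sequence $\theta_0,\ldots,\theta_s$ of triangles of $S$, consecutive ones sharing an edge, such that $\theta_0$ contains $x$ and $\theta_s$ contains another vertex of the same colour. By (a) we have $s\geqslant1$, and $x\notin\theta_s$. By minimality, $\theta_1,\ldots,\theta_{s-1}$ have no vertex of this colour. In particular, the edge shared by $\theta_0$ and $\theta_1$ is opposite to $x$.

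If $s=1$, we can fold across this edge. If $s>1$, we can layer across it. Both the new triangles then contain $x$, and one of them is adjacent to $\theta_2$, so the sequence gets shorter. Thus, after finitely many layerings, we can fold. Repeating this procedure, we reach a sphere $S$ with exactly one vertex of each colour. By (b) no material vertex is left, so $M'=M$.

\paragraph{Closing the cavity}
Suppose that two edges of $S$ have the same ends. They form a circle which separates the two vertices opposite to one of these edges. These vertices are therefore distinct and not adjacent, and layering across the edge reduces the number of repeated edges. So we can assume that $S$ is a simplicial complex. We now fill $B$ with the cone from one vertex of $S$ over the triangles not containing it. Each tetrahedron of the cone has four different colours.

We have obtained an ideal triangulation of $M$ in which every lifted vertex coincides with its label, as required. The number of moves is at most quadratic in the initial size of $S$, and each move is found by a search in $S$.
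\epf{elim:prop}

\subsection{Choice of the colouring}

\pf{main:teo}
Let $C$ and $k$ be as in the definition of flexibility, and let $K=Dk+4$. Choose distinct $c_1,\ldots,c_K\in C$ such that any four of them form a good set. This can be done one element at a time, because each step excludes only finitely many elements of $C$. Apply Proposition~\ref{desing:prop} to these elements.

We colour the material vertices one at a time, keeping the following property: in each lifted tetrahedron, the labels assigned so far are distinct and form a good set. It holds at the beginning, because a tetrahedron has at most one ideal vertex. Let $v$ be the next vertex. By equivariance it is enough to consider the tetrahedra containing $\tilde v$, and there are at most $D$ of them. None contains another lift of $v$, and by flexibility each one forbids at most $k$ of the $c_j$'s as the label of $\tilde v$. Since $K>Dk$, a colour is available.

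The final colouring is proper, because the ends of each lifted edge have different labels. The triangulation given by Proposition~\ref{elim:prop} is good.
\epf{main:teo}

\pf{flags:cor}
Let $(\rho_i,F_i)\in X_{n_i}$ be the given points. Call a set $A$ with $|A|\leqslant 4$ good if, for every $i$, the flags $F_i(a)$ with $a\in A$ are in general position. We have to show that this constraint is flexible.

We first claim that, given a non-empty Zariski open set $O_i$ of flags in $\C^{n_i}$ for each $i$, there is $c\in\Gamma c_0$ with $F_i(c)\in O_i$ for all $i$. Let $G$ be the identity component of the Zariski closure of the image of $\Gamma$ in $\prod_i\PGL(n_i,\C)$, and let $\Gamma_0$ be the preimage of $G$. Then $\Gamma_0$ has finite index in $\Gamma$, and its image is dense in $G$. Finitely many translates of $F_i(\Gamma_0c_0)$ cover a dense subset of an irreducible variety, so $F_i(\Gamma_0c_0)$ is dense. Hence the elements of $G$ carrying $F_i(c_0)$ into $O_i$ form a non-empty open set. Since $G$ is irreducible, the intersection of these sets meets the image of $\Gamma_0$, and the claim follows.

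A Grassmannian lies in no hyperplane of its Pl\"ucker embedding. Using the claim repeatedly, we therefore get an infinite set $C\subset\Delta$ such that, for all $i$ and $0<j<n_i$, any $\binom{n_i}{j}$ of the Pl\"ucker vectors of the subspaces $F_i(c)^j$, for $c\in C$, are linearly independent.

Let $A$ be good, with $|A|\leqslant3$. If $c\in A$, or if $A\cup\{c\}$ is not good, then some $F_i(c)^j$ meets non-trivially a subspace of codimension $j$ which is a sum of subspaces of the flags $F_i(a)$, $a\in A$. The number of these subspaces is bounded independently of $A$. Each one defines a hyperplane in the Pl\"ucker space, so it excludes fewer than $\binom{n_i}{j}$ elements of $C$.
\epf{flags:cor}

\pf{labels:cor}
Call a set with at most four elements good if every $L_i$ is injective on it. A group is not the union of finitely many cosets of subgroups of infinite index~\cite{Neumann}. Applying this to the stabilizers of the $L_i(c_0)$'s, we construct one element at a time an infinite set $C\subset\Gamma c_0$ on which every $L_i$ is injective. So the constraint is flexible, with $k=3r$.
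\epf{labels:cor}

\section{Triangulations of polynomial size}\label{size:sec}

In the proof above, the number of colours grows with the number of representations. For $n=2$ we can avoid this by choosing the $c_j$'s at random.

\begin{teo}\label{size:teo}
There is a randomized polynomial-time algorithm which, given a triangulation of $M$ with $t$ tetrahedra, ideal or not, returns an ideal triangulation $\calT$ of $M$ with the following property. With probability at least $1-2^{-t}$, the set $U_\calT$ is dense in every irreducible component of $X_2$ containing a Zariski dense representation.
\end{teo}

In particular, such a triangulation exists with a number of tetrahedra bounded by a universal polynomial in $t$. We need two lemmas. The first one relies on the uniform Tits alternative of Breuillard~\cite{Breuillard}: there is a universal $N$ such that, if a finite symmetric subset of $\SL(2,\C)$ generates a group which is not virtually solvable, then two products of at most $N$ of its elements generate a free group of rank two.

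\begin{lemma}\label{walk:lem}
There is a universal $\varepsilon>0$ with the following property. Let $w$ be a product of $L$ independent uniform choices from a symmetric list of $s$ generators of $\Gamma$ containing $1$. If $\rho:\Gamma\to\PGL(2,\C)$ is Zariski dense and $p,q\in\C P^1$, then $\rho(w)p=q$ with probability at most $(1-\varepsilon/s)^L$.
\end{lemma}

\pf{walk:lem}
Consider $\ell^2(\C P^1)$ for the counting measure, and let $f$ be a unit vector. The image of $\rho$ is not virtually solvable, so it contains two free generators which are words of length at most $N$. In the free group they generate, the stabilizers of points are solvable, hence amenable. So $\ell^2(\C P^1)$ is weakly contained in the regular representation of this group, and the average of the two generators and their inverses has norm at most $\sqrt3/2$, by~\cite{Kesten}. It follows that one of them moves $f$ by at least $1/2$. Therefore an element of the list moves $f$ by at least $1/(2N)$.

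Let $Q$ be the average of the elements of the list, which is self-adjoint. We have
$$\langle(1-Q)f,f\rangle=\frac1{2s}\sum_g\|gf-f\|^2\geqslant\frac1{8N^2s}.$$
Moreover $Q\geqslant-1+2/s$, because the list contains $1$. So $\|Q\|\leqslant1-\varepsilon/s$ with $\varepsilon=1/(8N^2)$. The probability in the statement is $\langle Q^L\delta_p,\delta_q\rangle$.
\epf{walk:lem}

\begin{lemma}\label{bezout:lem}
The set $X_2$ has at most $2^{O(t)}$ irreducible components.
\end{lemma}

\pf{bezout:lem}
Take a simplicial triangulation of $M$ with $O(t)$ simplices. Assign a matrix in $\SL(2,\C)$ to each oriented edge, the identity on a maximal tree, and a non-zero vector of $\C^2$ to each boundary vertex. Require that the product around each triangle is scalar, and that the matrix of each boundary edge carries the vector at one end to a multiple of the vector at the other end. These are equations of bounded degree in $O(t)$ variables. By B\'ezout's inequality their solution set has $2^{O(t)}$ components, and it maps onto $X_2$.
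\epf{bezout:lem}

\pf{size:teo}
Truncating and subdividing, we get a simplicial triangulation $\calL_0$ of $M$ with $O(t)$ tetrahedra. Starting from it, the proof of Proposition~\ref{desing:prop} gives $D=O(t)$. Let $K=6D+2$.

Lift the tetrahedra of $\calL_0$ along a maximal dual tree, obtaining a fundamental domain $P\subset\widetilde M$. We can assume that $P$ has a face on $c_0$. The face pairings of $P$, together with $1$, form a symmetric list of $O(t)$ generators. The set $E=\{g:gP\cap P\neq\emptyset\}$ has $O(t^2)$ elements. Choose independent random words $w_1,\ldots,w_K$ of length $L=\Lambda t^2$, where $\Lambda$ is a large universal constant, and let $c_j=w_jc_0$.

\paragraph{The triangulation}
We carry out the construction of Proposition~\ref{desing:prop} as follows. The lift of the $j$-th arc first visits every tetrahedron of $P$. It then runs through the domains $uP$, where $u$ ranges over the prefixes of $w_j$, and it ends on $c_j$. Altogether the arcs cross $R=O(KLt)$ tetrahedra.

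Make the arcs polygonal, with one corner in the interior of each tetrahedron and of each face that they cross. Choose the corners one at a time, with barycentric coordinates of a common denominator $O(R^3)$. Avoid the lines and planes spanned by earlier corners of the same tetrahedra, except for the face in which the corner has to lie. Segments without a common end are then disjoint, and all the segments miss the edges of $\calL_0$. By the bound on the denominator, the corresponding distances are at least $R^{-O(1)}$. So a subdivision $\calL$ of polynomial size is fine enough.

When extending the tree to $Y$, attach each remaining tetrahedron of $M$ through a face interior to a tetrahedron of $\calL_0$, and each remaining cone through its base. This is possible because the arcs visit every tetrahedron of $\calL_0$. In the lift of $Y$, each tetrahedron (or its base, if it is a cone) now lies in a domain $uP$, where $u$ is a prefix of some $w_j$. For a vertex $v$ of the corresponding shrunken tetrahedron, write $u(v)=u$ and $j(v)=j$. For the material vertices of the flap $t_j$ we take $j(v)=j$.

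\paragraph{The colouring}
A material vertex $v$ has at most $3D$ neighbours. So we can choose the colours one at a time in such a way that $\chi(v)$ is different from $j(v)$, and from $j(v')$ and $\chi(v')$ for every material neighbour $v'$. This colouring is proper. Let $\calT$ be given by Proposition~\ref{elim:prop}. The whole construction takes polynomial time.

\paragraph{The probability}
Let $a=\chi(v)$, and consider a lifted edge of $\calK$ starting at $\tilde v$, whose label is $w_ac_0$. Suppose that the other end is a material vertex $g\tilde v'$. The two corresponding tetrahedra of $\calL$ share a material vertex, so $u(v)P$ meets $gu(v')P$. Hence the label of the other end has the form
\begin{equation}\label{one:eq}
u\,e\,(u')^{-1}w_bc_0,
\end{equation}
where $e\in E$, $b\neq a$, and $u,u'$ are prefixes of words of index different from $a$. If the other end is ideal, it has the form
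\begin{equation}\label{two:eq}
u\,c,
\end{equation}
where $u$ is as before and $c\in\Delta$ meets $P$. The elements $c_b$ with $b\neq a$ also have the form~\eqref{one:eq}. So, up to translation, every lifted edge of $\calT$ joins some $w_ac_0$ to an element given by one of these expressions.

For each $a$ the number of expressions, with prefixes specified by index and length, is polynomial in $t$ and $L$. The value of each one is independent of $w_a$. Fix, independently of the words, one Zariski dense point $(\rho,F)$ in each component of $X_2$ containing one. By Lemmas~\ref{walk:lem} and~\ref{bezout:lem}, the probability that $\calT$ fails to see one of these points is at most
$$2^{O(t)}\,(tL)^{O(1)}\,\bigl(1-\varepsilon/O(t)\bigr)^{L}.$$
This is less than $2^{-t}$ if $\Lambda$ is large enough. Since $U_\calT$ is open, it is dense in each component that it meets.
\epf{size:teo}

\section{Applications}

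We first consider the whole variety of representations, and then the A-polynomial. Recall that a subgroup of $\PGL(2,\C)$ which is not Zariski dense has a fixed point, or preserves a pair of points, or is isomorphic to $A_4$, $S_4$ or $A_5$. An irreducible representation preserving a pair of points is called {\em dihedral}.

\subsection{Varieties of representations}\label{varieties:subsec}

\begin{teo}\label{components:teo}
Let $n\geqslant2$.
\begin{enumerate}
\item There is an ideal triangulation $\calT$ such that $U_\calT$ is dense in every irreducible component of $X_n$ containing a point with dense orbit.
\item Suppose that the components of $X_n$ containing Zariski dense representations have dimension at most $d+n^2-1$. Then there are $d+1$ ideal triangulations such that each Zariski dense point of $X_n$ is seen by one of them.
\end{enumerate}
\end{teo}

\pf{components:teo}
For point~1, choose a point with dense orbit in each of these components and apply Corollary~\ref{flags:cor}. The same argument applies to any closed subset of $X_n$.

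For point~2, apply it to $X_n$, then to the closed set of points not yet seen, and so on. Each step lowers the maximal dimension of the components containing a Zariski dense point. Such a component is invariant under conjugation, and a Zariski dense representation has trivial centralizer, so its dimension is at least $n^2-1$. After $d+1$ steps none is left.
\epf{components:teo}

The number of triangulations in point~2 cannot be bounded independently of $M$.

\begin{prop}\label{many:prop}
For every $s$ there is a one-cusped hyperbolic $3$-manifold such that, given any $s$ ideal triangulations, some Zariski dense representation in $\PGL(2,\C)$ admits a decoration but is seen by none of them, whatever the decoration.
\end{prop}

\pf{many:prop}
Let $r=3s+2$, and let $M$ be the exterior of a hyperbolic knot in the connected sum of $r$ copies of $S^1\times S^2$. Such a knot exists by~\cite{Myers}. The group $\Gamma$ maps onto the free group of rank $r$, and the peripheral subgroup has cyclic image. So each point of $\PGL(2,\C)^r$ gives a representation of $\Gamma$ admitting a decoration.

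In the $i$-th triangulation choose a lifted edge, from $c_0$ to $g_ic_0$. The equations $\rho(g_1)=\dots=\rho(g_s)=1$ have the trivial solution, so they define a subset of $\PGL(2,\C)^r$ of dimension at least $3r-3s=2r+2$. The $r$-tuples of the three types which are not Zariski dense form sets of dimensions at most $2r+1$, $r+2$ and $3$. Hence some solution is Zariski dense, and each of its decorations has $F(g_ic_0)=F(c_0)$ for all $i$.
\epf{many:prop}

\subsection{The A-polynomial}\label{A:subsec}

Let $M$ be orientable, with $\partial M$ a torus. Each factor of the A-polynomial lies in the closure of $h(W)$, for some irreducible component $W$ of $X_2$ containing an irreducible representation. We call the factor {\em dihedral} if no such $W$ contains a Zariski dense representation. The next proof explains the name.

\begin{teo}\label{A:teo}
There is an ideal triangulation $\calT$ of $M$ such that:
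\begin{enumerate}
\item $\calT$ yields every factor of the A-polynomial which is not dihedral;
\item $\calT$ yields every curve yielded by some ideal triangulation of $M$.
\end{enumerate}
If $H_1(M;\Z/2)\cong\Z/2$, there is no dihedral factor.
\end{teo}

\pf{A:teo}
Let $\calT$ be given by point~1 of Theorem~\ref{components:teo}. If a component $W$ contains a point with dense orbit, then $h(W\cap U_\calT)$ is dense in $h(W)$. This proves point~1.

Let an irreducible curve be yielded by $\calT'$. It lies in the closure of $h(W\cap U_{\calT'})$ for some component $W$. This set is uncountable, so there is $(\rho,F)\in W\cap U_{\calT'}$ for which $m$ or $\ell$ is not a root of unity. The image of $\rho$ is then infinite. It preserves the set $F(\Gamma c_0)$, which has at least four points, so this set is infinite too. Hence $W$ contains a point with dense orbit, and point~2 follows.

Suppose now that there is a dihedral factor, and let $W$ be a corresponding component. The irreducible representations are dense in $W$ and $h$ is not constant on $W$. So $W$ contains an irreducible $\rho$ for which a peripheral element has image of infinite order. As $\rho$ is not Zariski dense, it preserves a pair of points. An element exchanging the two points inverts every element fixing both, so it cannot commute with such an element of infinite order. Hence the peripheral subgroup fixes both points, while $\Gamma$ does not. We get a non-zero homomorphism $H_1(M;\Z/2)\to\Z/2$ vanishing on the image of $H_1(\partial M;\Z/2)$. By Poincar\'e duality this image has dimension one, so $H_1(M;\Z/2)$ has dimension at least two.
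\epf{A:teo}

The proof of point~1 only uses the components containing Zariski dense representations, so it applies to the triangulation of Theorem~\ref{size:teo} as well. We obtain the following.

\begin{cor}\label{knots:cor}
The exterior of any knot in a $\Z/2$-homology sphere has an ideal triangulation yielding all the factors of the A-polynomial. Given a triangulation of the exterior with $t$ tetrahedra, one can be found in time polynomial in $t$, with probability of error at most $2^{-t}$.
\end{cor}

\subsection{A factor that no triangulation yields}\label{example:subsec}

Let $M$ be the once-punctured torus bundle with
$$\Gamma=\langle a,b,\mu\mid \mu a\mu^{-1}=aba^4,\ \mu b\mu^{-1}=ba^4\rangle.$$
The monodromy has trace $6$, so $M$ is hyperbolic. It fixes $\lambda=aba^{-1}b^{-1}$, and $\mu,\lambda$ is a peripheral basis.

\begin{prop}\label{example:prop}
The curve $\ell=m^4$ is a factor of the A-polynomial of $M$, and it comes from representations in $\SL(2,\C)$. No ideal triangulation of $M$ yields it.
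\end{prop}

\pf{example:prop}
For $z\in\C^*$, the assignment
$$\mu\mapsto\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}z^{-2}&0\\0&z^{2}\end{pmatrix},\qquad
a\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
satisfies the relations, and it gives $\lambda$ and $\mu^4$ the same image. It is irreducible for generic $z$. This proves the first assertion.

Suppose that $\calT$ yields the curve. Then $\calT$ sees decorated representations with $\ell=m^4\neq1$, for infinitely many values of $\ell$. For each of them $\rho(\lambda\mu^{-4})$ is parabolic or trivial and commutes with $\rho(\mu)$, so it is trivial.

Lift the images of $a,b,\mu$ to $\SL(2,\C)$, keeping the same names. Let
$$x=\tr a,\qquad y_j=\tr(ba^j),\qquad \kappa=\tr\lambda.$$
Since $\lambda$ is also the commutator of $a$ and $ba^2$, the trace identities give
$$y_{j+1}=xy_j-y_{j-1},\qquad \kappa=x^2+y_2^2+y_3^2-xy_2y_3-2.$$
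We have $\kappa\neq2$, so the pair $(a,b)$ is irreducible.

There are signs $\sigma,\eta$ such that $\mu a\mu^{-1}=\sigma aba^4$ and $\mu b\mu^{-1}=\eta ba^4$. Comparing the traces of $a$, $b$ and $ab^{-1}$ with those of their conjugates, we get
$$y_5=\sigma x,\qquad y_4=\eta y_0,\qquad y_{-1}=\sigma\eta x.$$
So $y_{2+j}=\eta y_{2-j}$ for $j=2,3$, and hence for all $j$, by the recurrence. If $\eta=1$, then $y_3=xy_2/2$ and $y_5=x(x^2-3)y_2/2$. If $\eta=-1$, then $y_2=0$ and $y_5=(x^2-1)y_3$. Setting $\xi=x^2$, we have three cases.

\begin{enumerate}
\item $\eta=1$ and $x=0$. Then $y_1=0$, so $a$ and $ba$ have order two in $\PGL(2,\C)$. Thus $a$ inverts $b$, and $\lambda=b^{-2}$. The pair of fixed points of $\lambda$ is preserved by $a$, $b$ and $\mu$, and it contains $F(c_0)$. So $F$ takes at most two values, and $\calT$ does not see $(\rho,F)$.

\item $\eta=1$ and $y_2=2\sigma/(\xi-3)$. Then
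$$2+\kappa=\frac{\xi^3-6\xi^2+8\xi+4}{(\xi-3)^2},\qquad
2-\kappa=-\frac{(\xi-2)(\xi-4)^2}{(\xi-3)^2}.$$

\item $\eta=-1$ and $y_3=\sigma x/(\xi-1)$. Then
$$2+\kappa=\frac{\xi(\xi^2-2\xi+2)}{(\xi-1)^2},\qquad
2-\kappa=-\frac{(\xi-2)(\xi^2-4\xi+2)}{(\xi-1)^2}.$$
\end{enumerate}

So case~2 or case~3 occurs, with a fixed $\sigma$, for infinitely many values of $x$. In both cases $x$ determines the irreducible pair $(a,b)$ up to conjugation. By Schur's lemma the two relations, which are linear in $\mu$, then determine $\mu$ up to sign. Hence $\tau=(\tr\mu)^2$ is a rational function of $x$.

The equality $\lambda=\pm\mu^4$ gives $2\pm\kappa=(\tau-2)^2$. For one choice of the sign this holds for infinitely many $x$, so $2+\kappa$ or $2-\kappa$ is a square in $\C(x)$. But each of the four functions displayed above has a simple zero at a non-zero value of $\xi$, and hence a simple zero in $x$. This contradiction completes the proof.
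\epf{example:prop}

\end{document}
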